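\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\BB}{\mathscr B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
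\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{The range of the reconstruction operator in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Labb\'e proved that reconstruction sends the space $\cD^\gamma_{p,q}$ of modelled distributions into $\cB^{\bar\alpha}_{p,q}$ whenever $\bar\alpha$ lies below the lowest non-polynomial homogeneity $\alpha$. We replace this inclusion by an equivalence: a distribution is the reconstruction of an element of $\cD^\gamma_{p,q}$, for some model, if and only if its pointwise $\alpha$-H\"older constant is dominated by a function in $\cB^{\gamma-\alpha}_{p,q}$. This gives the complete list of admissible Besov targets, with all endpoints. For a fixed model compatible with multiplication by polynomials, we describe the range explicitly and characterise the Besov spaces that contain it. We also prove the embedding theorem for modelled distributions at the critical exponent.
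\end{abstract}

\tableofcontents

\section{Introduction}

In a regularity structure \cite{Hai}, a distribution is specified by its local expansions on a family of reference objects, the model. The reconstruction operator $\cR$ turns a consistent family of expansions into an actual distribution. Hairer and Labb\'e \cite{HL} introduced the Besov spaces $\cD^\gamma_{p,q}$ of such families. Their main theorem provides a bounded map
\begin{equation}\label{e:HL}
\cR:\cD^\gamma_{p,q}\to\cB^{\bar\alpha}_{p,q},\qquad \bar\alpha<\alpha,
\end{equation}
where $\alpha$ is the lowest non-polynomial homogeneity; $\bar\alpha=\alpha$ is allowed if $q=\infty$. When only polynomials are present, they show that the range is exactly $\cB^\gamma_{p,q}$. Otherwise the target in \eqref{e:HL} does not depend on $\gamma$, although their treatment of the parabolic Anderson model shows that $\gamma$ affects the regularity of $\cR f$.

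Several better targets are known. Broux and Lee \cite{BL}, using the germs of Caravenna and Zambotti \cite{CZ}, obtain $\cB^\alpha_{p,\infty}$ for $\alpha<0$. Hensel and Rosati \cite{HR} reach $F^\alpha_{p,\infty}$ from modelled distributions of Triebel--Lizorkin type. Hairer and Steele \cite[Thm~3.6]{HS} place $\cR f$ in the H\"older space of exponent $\gamma-|\s|/p$ for a suitable range of $\gamma$, where $|\s|$ is the scaled dimension. The hypotheses have also been relaxed, by Zorin-Kranich \cite{ZK} to quasinorms and by Hoshino \cite{Hos} to models with integrability exponents. All these results bound the range from above.

Our purpose is to determine it. Write $\cM_\alpha\xi(x)$ for the $\alpha$-H\"older constant of a distribution $\xi$ at the point $x$. The main result, Theorem~\ref{t:main}, states that for all $p,q\in[1,\infty]$,
\begin{equation}\label{e:equiv}
\xi\in\cR(\cD^\gamma_{p,q})\text{ for some model}
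\quad\Longleftrightarrow\quad
\cM_\alpha\xi\le g\text{ for some }g\in\cB^{\gamma-\alpha}_{p,q}.
\end{equation}
The right-hand side defines a space $\cB^{\alpha,\gamma}_{p,q}$. Under the hypotheses of \cite{HL}, the operator $\cR$ maps into this space for every model, and it is onto for one particular model. The target therefore cannot be improved. Corollary~\ref{c:list} lists all the Besov spaces that can stand on the right of \eqref{e:HL}. In general $\cB^{\alpha,\gamma}_{p,q}$ is strictly smaller than the intersection of all of them.

An individual model can of course do better than the worst one. For models compatible with multiplication by polynomials, Theorem~\ref{t:iso} identifies $\cD^\gamma_{p,q}$ with a product of classical Besov spaces and writes $\cR$ as an explicit series. For rapidly decreasing H\"older spaces, a parametrisation of this kind was found by Bailleul and Hoshino \cite{BH} using paraproducts; see also Martin and Perkowski \cite{MP}. Theorem~\ref{t:crit} then gives a necessary and sufficient condition, on the wavelet coefficients of the model, for $\cR$ to map into any prescribed Besov space. One consequence is that the obstruction to $\bar\alpha=\alpha$ pointed out in \cite[Rem.~3.2]{HL} is not the only one.

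\subsection*{The argument in a nutshell}

The simplest reconstruction is a product $g\theta$, with $g\in\cB^{\gamma-\alpha}_{p,q}$ and $\theta$ of H\"older regularity $\alpha<0$. At scale $2^{-n}$ it has the size of $2^{-n\alpha}$ times the part of $g$ carried by coarser scales. The local averages introduced in \cite{HL} show that every reconstruction obeys a bound of this form.

For the converse we start from $\xi$ and divide its wavelet coefficients by the coarse-scale part of a majorant. This produces a H\"older distribution $\theta$, and it remains to recover $\xi$ exactly from a model built on $\theta$. Ordinary Taylor expansions of the majorant are unsuitable when $\gamma-\alpha$ is an integer. We expand it instead in the coordinates of an Assouad embedding \cite{Ass}, which lets us choose the spacing between homogeneities.

Section~\ref{s:prelim} fixes notation and contains the estimate on local averages. Section~\ref{s:main} proves \eqref{e:equiv}, and Section~\ref{s:fixed} treats a fixed model. Section~\ref{s:emb} removes the loss of regularity in the embedding theorem of \cite{HL}.

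\section{Preliminaries}\label{s:prelim}

\subsection{Distributions, boxes and wavelets}

Fix a scaling $\s$ with positive integer entries and set $|\s|=\sum_i\s_i$ and $|k|_\s=\sum_i\s_ik_i$. Balls in $\R^d$ refer to the metric given by $\|x\|=\max_i|x_i|^{1/\s_i}$, and degrees of polynomials on $\R^d$ are scaled degrees. The exponents $p,q,\bar p,\bar q$ lie in $[1,\infty]$.

For $n\ge0$, let $\Delta_n$ be the partition of $\R^d$ into the boxes $Q=x_Q+\prod_i[0,2^{-n\s_i})$ with $x_Q\in\prod_i2^{-n\s_i}\Z$, and put $\ell_Q=2^{-n}$. The operator $\mathbf E_n$ averages over these boxes. For a sequence $e=(e_n)_{n\ge0}$ of functions, set
\[
\|e\|_{p,q}=\big\|(\|e_n\|_{L^p})_n\big\|_{\ell^q},\qquad
H^\sigma_ne=\sum_{m\le n}2^{-m\sigma}e_m\quad(0\le n\le\infty).
\]
We call $e$ \emph{adapted} if $e_n$ takes a constant value $e_Q$ on each $Q\in\Delta_n$. In that case
\begin{equation}\label{e:bern}
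\|e_n\|_{L^{\bar p}}\le2^{n|\s|(1/p-1/\bar p)}\|e_n\|_{L^p},\qquad\bar p\ge p.
\end{equation}
The non-negative adapted sequences with finite norm form the cone $\cE_{p,q}$. For $Q\in\Delta_n$, let $e^*_Q$ be the sum of $e_R$ over $R\in\Delta_n$ with $\|x_R-x_Q\|\le C2^{-n}$, where the constant $C$ is as large as the context requires. We use repeatedly that the maps
\[
e\mapsto e^*,\qquad e\mapsto\Big(\sum_m2^{-\kappa|n-m|}A_ne_m\Big)_n
\]
are bounded for $\|\cdot\|_{p,q}$, when $\kappa>0$ and the $A_n$ are contractions of $L^p$. From now on $\kappa$ denotes a small positive constant.

Let $r$ be a common multiple of the $\s_i$ that exceeds the absolute values of all regularity exponents below. The set $\BB^r$ consists of the smooth functions supported in $B(0,1)$ whose derivatives of scaled order at most $r$ are bounded by $1$. Its subset $\BB^r_s$ consists of those that annihilate polynomials of degree at most $s$; thus $\BB^r_s=\BB^r$ for $s<0$. With $\eta^\lambda_x=\lambda^{-|\s|}\eta(\lambda^{-\s}(\cdot-x))$, the Besov norm is
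\[
\|\xi\|_{\cB^s_{p,q}}=\Big\|\sup_{\eta\in\BB^r}|\langle\xi,\eta^1_x\rangle|\Big\|_{L^p}
+\bigg\|\Big\|\sup_{\eta\in\BB^r_s}\lambda^{-s}|\langle\xi,\eta^\lambda_x\rangle|\Big\|_{L^p}\bigg\|_{L^q((0,1),d\lambda/\lambda)}.
\]

We use a compactly supported tensor-product wavelet basis adapted to $\s$, with scaling function $\varphi$ and finite set of wavelets $\Psi$. It is chosen with as many derivatives and vanishing moments as needed. For a function $\phi$, write $\phi_Q=\phi(\ell_Q^{-\s}(\cdot-x_Q))$ and $c^\phi_Q(\xi)=|Q|^{-1}\langle\xi,\phi_Q\rangle$. Put
\[
\cP_Q\xi=\sum_\psi c^\psi_Q(\xi)\psi_Q,\qquad[\xi]_Q=\max_\psi|c^\psi_Q(\xi)|,
\]
where $\psi$ runs over $\Psi$, or over $\Psi\cup\{\varphi\}$ if $Q\in\Delta_0$. We view $[\xi]$ as an adapted sequence. By \cite[Prop.~2.4]{HL}, $\cB^s_{p,q}$ is the space of wavelet series $\xi=\sum_Q\cP_Q\xi$ for which $\|(2^{ns}[\xi]_n)_n\|_{p,q}$ is finite, and this is an equivalent norm. We use it on $\cC^s=\cB^s_{\infty,\infty}$. Taylor's formula, in a variable in which $\psi\in\Psi$ has vanishing moments, gives
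\begin{equation}\label{e:moments}
|\langle\psi_Q,\eta^\lambda_x\rangle|\lesssim|Q|\lambda^{-|\s|}(\ell_Q/\lambda)^r,\qquad\eta\in\BB^r,\ \ell_Q\le\lambda.
\end{equation}
Fix $M\ge2$ such that $\varphi$ and all $\psi\in\Psi$ are supported in the interior of $B(0,M-1)$, and set
\[
\|\xi\|_{x,n}=\sup_{\eta\in\BB^r}|\langle\xi,\eta_x^{M2^{-n}}\rangle|.
\]
This seminorm controls $[\xi]_Q$ if $x\in Q\in\Delta_n$. It also controls $|\langle\xi,\eta^\lambda_y\rangle|$ if $\eta\in\BB^r$, $\|x-y\|\le2^{-n}$ and $2^{-n-1}\le\lambda\le2^{-n}$. Finally, fix a smooth compactly supported $\chi\ge0$ equal to $1$ near $[0,1]^d$.

\begin{lemma}\label{l:major}
Let $\sigma>0$.
\begin{enumerate}
\item For $e\in\cE_{p,q}$ there is $g\ge H^\sigma_\infty e$ with $\|g\|_{\cB^\sigma_{p,q}}\lesssim\|e\|_{p,q}$.
\item For $g\in\cB^\sigma_{p,q}$ there is $e\in\cE_{p,q}$ with $\|e\|_{p,q}\lesssim\|g\|_{\cB^\sigma_{p,q}}$ and $\mathbf E_n|g|\le H^\sigma_ne$ for all $n$.
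\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, take $g=\sum_mg_m$ with $g_m=2^{-m\sigma}\sum_{R\in\Delta_m}e_R\chi_R$. If $n>m$, then $[g_m]_n\lesssim2^{-(n-m)r-m\sigma}e_m^*$ by \eqref{e:moments}. If $n\le m$, then $\|[g_m]_n\|_{L^p}\lesssim\|g_m\|_{L^p}\lesssim2^{-m\sigma}\|e_m\|_{L^p}$. Hence $2^{n\sigma}\|[g]_n\|_{L^p}\lesssim\sum_m2^{-\kappa|n-m|}\|e_m\|_{L^p}$.

For the second, $|g|\lesssim\sum_m[g]^*_m$ almost everywhere. We can therefore take for $e_n$ a constant multiple of $2^{n\sigma}\sum_{m\ge n}\mathbf E_n[g]^*_m$.
\end{proof}

\subsection{Regularity structures}\label{s:rs}

We work in the setting of \cite[Sec.~3]{HL}. A regularity structure consists of a locally finite set $\cA\subset\R$ bounded from below, a direct sum $\cT=\bigoplus_{\zeta\in\cA}\cT_\zeta$ of Banach spaces, and a group $\cG$ of continuous operators $\Gamma$ such that $\Gamma-\mathrm{id}$ lowers homogeneity. We write $|\tau|_\zeta$ for the norm of the component of $\tau$ in $\cT_\zeta$, and $\cQ_{<\gamma}$ for the projection on $\cT_{<\gamma}$.

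The structure contains the polynomials $\bar\cT$, spanned by the $X^k$, and no other element has integer homogeneity. We fix $\gamma>0$ outside $\cA\supset\N$ and put $\alpha=\min(\cA\setminus\N)$. We assume $\alpha<\gamma$, since the purely polynomial case is settled by Theorem~\ref{t:HL} below. Unless stated otherwise, homogeneities range over $\cA_\gamma=\cA\cap(-\infty,\gamma)$.

A model consists of linear maps $\Pi_x$ from $\cT_{<\gamma}$ to distributions and of elements $\Gamma_{x,y}\in\cG$. They satisfy $\Pi_x\Gamma_{x,y}=\Pi_y$, $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ and
\[
|\langle\Pi_x\tau,\eta^\lambda_x\rangle|\le\|\Pi\|\,|\tau|\lambda^\zeta,\qquad
|\Gamma_{x,y}\tau|_\beta\le\|\Gamma\|\,|\tau|\,\|x-y\|^{\zeta-\beta}
\]
for $\tau\in\cT_\zeta$, $\beta\le\zeta$, $\eta\in\BB^r$, $\lambda\le1$ and $\|x-y\|\le1$. On polynomials, $\Pi_xX^k=(\cdot-x)^k$ and $\Gamma_{x,y}X^k=(X+x-y)^k$. Implicit constants may depend on the structure, the exponents and an upper bound for $\|\Pi\|+\|\Gamma\|$.

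It is convenient to put $|\tau|_{(n)}=\sum_\zeta2^{-n\zeta}|\tau|_\zeta$. The bounds on the model then read
\begin{equation}\label{e:model}
\|\Pi_x\tau\|_{x,n}+|\Gamma_{x,y}\tau|_{(n)}\lesssim|\tau|_{(n)},\qquad\|x-y\|\lesssim2^{-n}.
\end{equation}
For the first few $n$ this uses the algebraic relations and a partition of unity. On polynomials there is a converse, by scaling and equivalence of norms in finite dimension:
\begin{equation}\label{e:poly}
|\pi|_{(n)}\lesssim\sup_{\eta\in\BB^r}|\langle\Pi_x\pi,\eta_x^{2^{-n}}\rangle|,\qquad\pi\in\bar\cT_{<\gamma}.
\end{equation}

\subsection{Modelled distributions}

For a strongly measurable $f:\R^d\to\cT_{<\gamma}$, set
\[
\omega(x,h)=\sum_\zeta\|h\|^{\zeta-\gamma}|f(x+h)-\Gamma_{x+h,x}f(x)|_\zeta.
\]
The space $\cD^\gamma_{p,q}$ is defined by the norm
\[
\tn f=\sum_\zeta\big\||f|_\zeta\big\|_{L^p}+\big\|\|\omega(\cdot,h)\|_{L^p}\big\|_{L^q(B(0,1),\,\|h\|^{-|\s|}dh)}.
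\]
If $\bar f$ is modelled on $(\bar\Pi,\bar\Gamma)$, the distance $\tn{f;\bar f}$ is defined in the same way from $f-\bar f$ and the difference of the two increments. The second term of $\tn f$ is $O(\|\epsilon\|_{p,q})$ as soon as, for $x,y$ outside a null set,
\begin{equation}\label{e:member}
|f(y)-\Gamma_{y,x}f(x)|_{(n)}\lesssim2^{-n\gamma}\big(\epsilon_n(x)+\epsilon_n(y)\big),\qquad\|x-y\|\le2^{-n}.
\end{equation}
We shall use the following results of Hairer and Labb\'e.

\begin{theorem}[{\cite[Thm~3.1, Prop.~3.4, Lem.~3.5]{HL}}]\label{t:HL}
For $f\in\cD^\gamma_{p,q}$ there is exactly one distribution $\cR f$ for which
\[
\rho_n(x)=2^{n\gamma}\|\cR f-\Pi_xf(x)\|_{x,n}
\]
satisfies $\|\rho\|_{p,q}<\infty$, and then $\|\rho\|_{p,q}\lesssim\tn f$. For two models, the same norm of the difference of the two remainders is bounded by a multiple of
\begin{equation}\label{e:dist}
\tn{f;\bar f}+\big(\|\Pi-\bar\Pi\|+\|\Gamma-\bar\Gamma\|\big)\tn{\bar f}.
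\end{equation}
On the polynomial structure, $\cR$ is an isomorphism onto $\cB^\gamma_{p,q}$, with inverse $g\mapsto\sum_{|k|_\s<\gamma}\partial^kg\,X^k/k!$.
\end{theorem}

The bounds in \cite{HL} involve an integral over $\lambda\in(0,1)$. The dyadic form follows for any value of $M$; the finitely many $n$ with $M2^{-n}>1/2$ are handled by a partition of unity and the $L^p$ bound on $f$. Uniqueness only involves large $n$.

The next lemma is a pointwise form of the averaging procedure of \cite[Thm~2.15]{HL}.

\begin{lemma}\label{l:aver}
Let $f\in\cD^\gamma_{p,q}$. Put $f_{-1}=0$ and $f_n(x)=\fint_Q\Gamma_{x,z}f(z)\,dz$ for $x\in Q\in\Delta_n$. Then $f_n\to f$ in $L^p$. Moreover, there is $e\in\cE_{p,q}$ with $\|e\|_{p,q}\lesssim\tn f$ such that
\begin{equation}\label{e:aver}
|f_n(x)-f_{n-1}(x)|_{(n)}+|f_n(y)-\Gamma_{y,x}f_n(x)|_{(n)}+\|\cR f-\Pi_xf_n(x)\|_{x,n}\le2^{-n\gamma}e_n(x)
\end{equation}
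whenever $\|x-y\|\le2^{-n}$. In particular, $|f_n|_\zeta\le H_n^{\gamma-\zeta}e$.
\end{lemma}

\begin{proof}
Let $\delta_n(x)=\fint_{\|h\|\le2^{2-n}}\omega(x,h)\,dh$. We have $\sum_n2^{n|\s|}\one_{\|h\|\le2^{2-n}}\lesssim\|h\|^{-|\s|}$, so the inequalities of Minkowski and Jensen give $\|\delta\|_{p,q}\lesssim\tn f$. Here the range $1<\|h\|\le4$ is covered by the $L^p$ bound on $f$.

Let $x\in Q\in\Delta_n$. Apart from $f_0-f_{-1}$, the first two differences in \eqref{e:aver} have the form
\[
\pm\fint_{Q'}\fint_Q\Gamma_{w,z'}\big(f(z')-\Gamma_{z',z}f(z)\big)\,dz\,dz',\qquad w\in\{x,y\},
\]
where $Q'$ is the parent of $Q$ or the box of $\Delta_n$ containing $y$. By \eqref{e:model}, their norms are $O(2^{-n\gamma}\mathbf E_n\delta_n(x))$. Also $|f_0|_{(0)}\lesssim\mathbf E_0|f|_{(0)}$. Since $\Pi_xf_n(x)=\fint_Q\Pi_zf(z)\,dz$, the third term is $O(2^{-n\gamma}\mathbf E_n\rho_n(x))$, where $\rho$ is defined with $M+1$ in place of $M$. We take for $e_n$ a multiple of $\mathbf E_n(\delta_n+\rho_n+\one_{n=0}|f|_{(0)})$.

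Finally, $2^{n\gamma}|f(x)-f_n(x)|_{(n)}\lesssim\fint_{\|h\|\le2^{-n}}\omega(x-h,h)\,dh$. The right-hand side is bounded in $L^p$ uniformly in $n$, which gives the convergence.
\end{proof}

\section{The optimal reconstruction theorem}\label{s:main}

The target space is defined through a maximal function of the type studied by Calder\'on and Scott \cite{CS}.

\begin{definition}
For a tempered distribution $\xi$, let
\[
\cM_\alpha\xi(x)=\sup_{\eta\in\BB^r}|\langle\xi,\eta^1_x\rangle|+\sup_{0<\lambda\le1}\ \sup_{\eta\in\BB^r_\alpha}\lambda^{-\alpha}|\langle\xi,\eta^\lambda_x\rangle|.
\]
We write $\xi\in\cB^{\alpha,\gamma}_{p,q}$ if $\cM_\alpha\xi\le g$ almost everywhere for some $g\in\cB^{\gamma-\alpha}_{p,q}$. The norm of $\xi$ is the infimum of the norms of such $g$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\gamma\in\R_+\setminus\N$, let $\alpha<\gamma$ be a non-integer, and let $p,q\in[1,\infty]$.
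\begin{enumerate}
\item For every structure as in Section~\ref{s:rs} and every model, $\cR$ is bounded from $\cD^\gamma_{p,q}$ to $\cB^{\alpha,\gamma}_{p,q}$. For two models, the norm of $\cR f-\bar\cR\bar f$ in this space is bounded by a multiple of \eqref{e:dist}.
\item There are such a structure and a model, independent of $p$ and $q$, for which $\cR$ is onto. More precisely, each $\xi\in\cB^{\alpha,\gamma}_{p,q}$ equals $\cR f$ for some $f$ with $\tn f\lesssim\|\xi\|_{\cB^{\alpha,\gamma}_{p,q}}$. This $f$ takes values in a sector of finite dimension, bounded in terms of $\alpha,\gamma,\s$.
\item The space $\cB^{\alpha,\gamma}_{p,q}$ consists of the wavelet series $\xi$ such that, for some $e\in\cE_{p,q}$,
\begin{equation}\label{e:wave}
[\xi]_n\le2^{-n\alpha}H^{\gamma-\alpha}_ne\qquad\text{for all }n\ge0.
\end{equation}
The infimum of $\|e\|_{p,q}$ is an equivalent norm.
\end{enumerate}
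\end{theorem}

A sector is a graded $\cG$-invariant subspace. By the last assertion of part 2, the equivalence \eqref{e:equiv} remains true if only structures with $\dim\cT_{<\gamma}<\infty$ are allowed.

\subsection{A consequence: all Besov targets}

\begin{corollary}\label{c:list}
Let $s\in\R$ and $\bar\gamma=\gamma-|\s|(1/p-1/\bar p)$. The inclusion $\cR(\cD^\gamma_{p,q})\subset\cB^s_{\bar p,\bar q}$ holds for all structures with the given $\alpha$ and all models if and only if $\bar p\ge p$, $s\le\alpha\wedge\bar\gamma$, and the following conditions are met:
\begin{enumerate}
\item if $s=\alpha$, then $\bar q=\infty$;
\item if $s=\bar\gamma$, then $\bar q\ge q$;
\item if $s=\alpha=\bar\gamma$, then either $q\le\bar p<\infty$ or $q=1$.
\end{enumerate}
In that case $\cR$ is bounded.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, the inclusion holds exactly when
\begin{equation}\label{e:seq}
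\big(2^{n(s-\alpha)}\|H^{\gamma-\alpha}_ne\|_{L^{\bar p}}\big)_n\in\ell^{\bar q}\qquad\text{for all }e\in\cE_{p,q}.
\end{equation}
Write $a_m=\|e_m\|_{L^p}$ and $u_m=2^{-m(\gamma-\alpha)}e_m$.

\step{Sufficiency.} By \eqref{e:bern}, the $n$th term of \eqref{e:seq} is at most
\[
\sum_{m\le n}2^{-(n-m)(\alpha-s)}2^{-m(\bar\gamma-s)}a_m.
\]
This settles every case except $s=\alpha=\bar\gamma$ with $q\le\bar p<\infty$. That case is a classical limiting embedding, whose proof we include. We have $\bar p>p$ and $\|u_m\|_{L^t}\le2^{m|\s|(1/\bar p-1/t)}a_m$ for $t\ge p$. Let $K=\lceil\bar p\rceil\ge2$ and $\mu=\bar p/K\le1$. Then
\[
\Big\|\sum_mu_m\Big\|_{L^{\bar p}}^{\bar p}\le K!\sum_{m_1\le\dots\le m_K}\int\prod_iu_{m_i}^\mu
\le K!\sum_{m_1\le\dots\le m_K}\prod_i\|u_{m_i}\|_{L^{t_i}}^\mu,
\]
where $1/t_1=1/\bar p-\kappa$, $1/t_K=1/\bar p+\kappa$, and the other $t_i$ equal $\bar p$. Each product is at most $2^{-\kappa\mu|\s|(m_K-m_1)}\sum_ia_{m_i}^{\bar p}$. The total is therefore $O(\sum_ma_m^{\bar p})$, as required.

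\step{Necessity.} Sequences with $e_m=0$ for $m\ge1$ force $\bar p\ge p$, $s\le\alpha$ and condition 1. Next take nested boxes $R_m\in\Delta_m$ and $e_m=a_m|R_m|^{-1/p}\one_{R_m}$, with an arbitrary non-negative $a\in\ell^q$. The $n$th term of \eqref{e:seq} is at least $2^{n(s-\bar\gamma)}a_n$. This forces $s\le\bar\gamma$ and condition 2.

If $s=\alpha=\bar\gamma$, then $u_m=a_m|R_m|^{-1/\bar p}\one_{R_m}$. The $n$th term is now at least $(\sum_{m\le n}a_m^{\bar p})^{1/\bar p}$ if $\bar p<\infty$, and equals $\sum_{m\le n}a_m$ if $\bar p=\infty$. This gives condition 3.
\end{proof}

\begin{remark}
No combination of Besov estimates implies Theorem~\ref{t:main}. Suppose that $\gamma-\alpha<|\s|/p$. For $n\ge1$, choose unions $U_n\subset[0,1)^d$ of boxes of $\Delta_n$, with $|U_n|\lesssim1/n$, which cover every point of $[0,1)^d$ infinitely often. Let $[\xi]_0=0$ and $[\xi]_n=2^{-n\alpha}(\log n)\one_{U_n}$. Then $\xi$ lies in every space listed in Corollary~\ref{c:list}. It violates \eqref{e:wave}, because $H_\infty^{\gamma-\alpha}e$ is finite almost everywhere.
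\end{remark}

\subsection{Proof of the theorem}

We begin with a way to pass from wavelet coefficients near a point to an expansion at that point. It is an averaged version of Jaffard's two-microlocal criterion \cite{Jaf}.

\begin{lemma}\label{l:micro}
Let $\zeta\in\R\setminus\N$, $0<\kappa\le\operatorname{dist}(\zeta,\N)$ and $x\in\R^d$. Let $u=\sum_Q\cP_Qu$ be a distribution such that
\begin{equation}\label{e:micro}
2^{m|\s|}\sum_{Q\in\Delta_n:\ \|x_Q-x\|\le2M2^{-m}}|Q|\,[u]_Q\le2^{-(n-m)\alpha-m\zeta}\epsilon_m,\qquad n\ge m\ge0.
\end{equation}
Assume that the numbers $\tilde\epsilon_m=\sum_n2^{-\kappa|n-m|}\epsilon_n$ are finite. Then
\[
T^\zeta_xu=\sum_{|k|_\s<\zeta}\frac{(\cdot-x)^k}{k!}\sum_Q\partial^k\cP_Qu(x)
\]
is well defined, its coefficients are $O(\tilde\epsilon_0)$, and $\|u-T^\zeta_xu\|_{x,m}\lesssim2^{-m\zeta}\tilde\epsilon_m$ for all $m$.
\end{lemma}

\begin{proof}
Let $u_n=\sum_{Q\in\Delta_n}\cP_Qu$, and let $T_n$ be its Taylor polynomial at $x$ of degree less than $\zeta$. The case $m=n$ of \eqref{e:micro} gives $|\partial^ku_n|\lesssim2^{-n(\zeta-|k|_\s)}\epsilon_n$ on $B(x,M2^{-n})$. The claims on $T_x^\zeta u=\sum_nT_n$ follow.

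Let $\zeta^+$ be the least element of $\N$ above $\zeta$. On $B(x,M2^{-m})$ we have
\begin{align*}
|u_n-T_n|&\lesssim2^{-m\zeta}2^{-(m-n)(\zeta^+-\zeta)}\epsilon_n&&(n\le m),\\
|T_n|&\lesssim2^{-m\zeta}\sum_{|k|_\s<\zeta}2^{-(n-m)(\zeta-|k|_\s)}\epsilon_n&&(n>m),
\end{align*}
the first bound coming from Taylor's formula. For $n>m$, \eqref{e:moments} and \eqref{e:micro} also give $\|u_n\|_{x,m}\lesssim2^{-m\zeta}2^{-(n-m)(r+\alpha)}\epsilon_m$. Summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\sigma=\gamma-\alpha$. Steps 1 and 2 prove part 1. Step 3 shows that elements of $\cB^{\alpha,\gamma}_{p,q}$ satisfy \eqref{e:wave}. Steps 4 to 6 construct a model for which every series satisfying \eqref{e:wave} is a reconstruction. Each implication comes with a norm bound, so together they give parts 2 and 3.

\step{Step 1: the upper bound.} Take $e$ from Lemma~\ref{l:aver}. Let $\eta\in\BB^r_\alpha$ and $2^{-n-1}<\lambda\le2^{-n}$. The components of $f_n(x)$ below $\alpha$ are polynomials, which $\eta^\lambda_x$ annihilates. Hence
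\[
|\langle\cR f,\eta^\lambda_x\rangle|\lesssim2^{-n\gamma}e_n(x)+\sum_{\zeta\ge\alpha}2^{-n\zeta}H_n^{\gamma-\zeta}e(x)\lesssim\lambda^\alpha H^\sigma_ne(x),
\]
where we used $2^{-(n-m)\zeta}\le2^{-(n-m)\alpha}$ for $m\le n$. For any $\eta\in\BB^r$, the case $n=0$ of \eqref{e:aver} gives $|\langle\cR f,\eta^1_x\rangle|\lesssim e_0(x)$. Thus $\cM_\alpha\cR f\lesssim H^\sigma_\infty e$, and Lemma~\ref{l:major} provides the majorant.

\step{Step 2: two models.} We use a standard doubling device. For $\delta>\|\Pi-\bar\Pi\|+\|\Gamma-\bar\Gamma\|$, define on $\cT\oplus\cT$
\[
\hat\Pi=\big(\Pi,\ \delta^{-1}(\Pi-\bar\Pi)\big),\qquad
\hat\Gamma=\begin{pmatrix}\Gamma&\delta^{-1}(\Gamma-\bar\Gamma)\\0&\bar\Gamma\end{pmatrix},\qquad
\hat f=\begin{pmatrix}f-\bar f\\\delta\bar f\end{pmatrix}.
\]
The algebraic relations and \eqref{e:model} hold, uniformly in $\delta$. Levels below $\alpha$ are still mapped to polynomials of degree less than $\alpha$. Furthermore $\tn{\hat f}\lesssim\tn{f;\bar f}+\delta\tn{\bar f}$ and $\hat\Pi_x\hat f(x)=\Pi_xf(x)-\bar\Pi_x\bar f(x)$. With the two-model bound of Theorem~\ref{t:HL} as input, Lemma~\ref{l:aver} and Step 1 therefore apply to $\cR f-\bar\cR\bar f$.

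\step{Step 3: wavelet coefficients.} Suppose that $\cM_\alpha\xi\le g\in\cB^\sigma_{p,q}$. Then $\xi\in\cB^\alpha_{p,\infty}$, so $\xi$ is the sum of its wavelet series. If $M2^{-n}\le1$, then $[\xi]_n\lesssim2^{-n\alpha}g$ almost everywhere, and hence $[\xi]_n\lesssim2^{-n\alpha}\mathbf E_ng$. For the other $n$, write $\psi_Q=\int\psi_Q\,\eta^1_x\,dx$ with a fixed bump $\eta$ of integral one. This gives $[\xi]_Q\lesssim\int_{B(x_Q,M)}g$. Taking $e$ from Lemma~\ref{l:major}, we obtain \eqref{e:wave} for a multiple of $e^*$.

\step{Step 4: the model.} Choose $\nu\in(0,1)$ such that none of the numbers $\zeta_i=\alpha+i\nu$, $i\in\N$, lies in $\Z\cup\{\gamma\}$. Define $D$ by $\zeta_D<\gamma<\zeta_{D+1}$. Assouad's theorem \cite{Ass} says that the $\nu$th power of a doubling metric admits a bi-Lipschitz embedding into some Euclidean space. It provides $W:\R^d\to\R^N$ with
\begin{equation}\label{e:W}
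\|x-y\|^\nu\le|W(x)-W(y)|\le C_W\|x-y\|^\nu.
\end{equation}
For $j\in\N^N$, write $|j|=\sum_ij_i$. Let $Y=(Y_1,\dots,Y_N)$ be indeterminates and set
\[
\cT=\bar\cT\oplus V,\qquad V=\bigoplus_{|j|\le D}\cC^\alpha\,Y^j,
\]
where $\theta Y^j$ has homogeneity $\zeta_{|j|}$. For $\theta\in\cC^\alpha$ and a polynomial $P$ on $\R^N$, define the tempered distribution
\[
\theta\{P\}=\sum_QP(W(x_Q))\,\cP_Q\theta.
\]
By \eqref{e:W}, $u=\theta\{(\cdot-W(x))^j\}$ satisfies \eqref{e:micro} with $\zeta=\zeta_{|j|}$ and $\epsilon_m\lesssim\|\theta\|_{\cC^\alpha}$. We set
\[
\Pi_x(\theta Y^j)=u-T_x^{\zeta_{|j|}}u.
\]
Lemma~\ref{l:micro} gives the bound on $\Pi$.

Let $\tau=\theta\,(Y+W(x)-W(y))^j\in V$. Both $\Pi_x\tau$ and $\Pi_y(\theta Y^j)$ equal $\theta\{(\cdot-W(y))^j\}$ up to polynomials of degree less than $\zeta_{|j|}$. So there is a unique $\pi\in\bar\cT_{<\zeta_{|j|}}$ with $\Pi_x(\tau+\pi)=\Pi_y(\theta Y^j)$, and we put $\Gamma_{x,y}(\theta Y^j)=\tau+\pi$.

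The relation $\Gamma_{x,y}\Gamma_{y,z}=\Gamma_{x,z}$ holds modulo $\bar\cT$, and it holds after applying $\Pi_x$. It is therefore true, since $\Pi_x$ is injective on $\bar\cT$. If $\|x-y\|\le2^{-n}$, then $|\tau|_{(n)}\lesssim2^{-n\zeta_{|j|}}\|\theta\|_{\cC^\alpha}$ by \eqref{e:W}. The same estimate for $\pi$ follows from \eqref{e:poly} and the bound on $\Pi$. This is the bound on $\Gamma$. Taking for $\cG$ the group generated by the $\Gamma_{x,y}$, we have a model. For each $\theta$, the span of $\bar\cT_{<\gamma}$ and the $\theta Y^j$ is a sector.

\step{Step 5: factorising $\xi$.} Let $\xi$ satisfy \eqref{e:wave}; such a series defines an element of $\cB^\alpha_{p,\infty}$. Fix a non-negative $\Theta\in C_c^\infty(\R^N)$ equal to $1$ on $\{|w|\le C_W\}$. For $w\in\R^N$ and $Q\in\Delta_n$, set
\[
G_k(w)=2^{-k\sigma}\sum_{R\in\Delta_k}e_R\,\Theta\big(2^{k\nu}(w-W(x_R))\big),\qquad b_Q=\sum_{k\le n}G_k(W(x_Q)).
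\]
Then $b_Q\ge H^\sigma_ne(x_Q)$. With the convention $0/0=0$, the distribution $\theta=\sum_Q(\cP_Q\xi)/b_Q$ therefore satisfies $\|\theta\|_{\cC^\alpha}\le1$ and $\cP_Q\xi=b_Q\cP_Q\theta$.

If $|w-W(x)|\lesssim2^{-k\nu}$, the lower bound in \eqref{e:W} shows that only boxes with $\|x_R-x\|\lesssim2^{-k}$ contribute to $G_k$ near $w$. Hence
\begin{equation}\label{e:G}
|\partial^jG_k(w)|\lesssim2^{-k(\gamma-\zeta_{|j|})}e_k^*(x),\qquad|j|\le D+1.
\end{equation}
Let $\bar e_m=\sum_k2^{-\kappa|k-m|}e_k^*$, and let $P_{k,x}$ be the Taylor polynomial of $G_k$ at $W(x)$ of order $D$. The series $P_x=\sum_kP_{k,x}$ converges whenever $\bar e_0(x)<\infty$, so for almost every $x$.

Let $\|y-x\|\le2M2^{-m}$ and $|j|\le D$. By \eqref{e:G} and Taylor's formula,
\begin{align*}
|\partial^j(P_{k,x}-G_k)(W(y))|&\lesssim2^{-m(\gamma-\zeta_{|j|})}2^{-(m-k)(\zeta_{D+1}-\gamma)}e_k^*(x)&&(k\le m),\\
|\partial^jP_{k,x}(W(y))|&\lesssim2^{-m(\gamma-\zeta_{|j|})}2^{-(k-m)(\gamma-\zeta_D)}e_k^*(x)&&(k>m).
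\end{align*}
Summing over $k$, we get
\begin{equation}\label{e:taylor}
\Big|\partial^j\Big(P_x-\sum_{k\le m}G_k\Big)(W(y))\Big|\lesssim2^{-m(\gamma-\zeta_{|j|})}\bar e_m(x).
\end{equation}

\step{Step 6: the preimage.} Put $u^x=\xi-\theta\{P_x\}$, so that $\cP_Qu^x=(b_Q-P_x(W(x_Q)))\cP_Q\theta$. For the boxes $Q$ appearing in \eqref{e:micro}, the case $j=0$ of \eqref{e:taylor} and \eqref{e:G} yields
\[
[u^x]_Q\lesssim2^{-n\alpha}\Big(2^{-m\sigma}\bar e_m(x)+\sum_{m<k\le n}2^{-k\sigma}e_k^*(x_Q)\Big).
\]
For $k\le n$, the function $e_k^*$ is constant on $Q$. Thus \eqref{e:micro} holds with $\zeta=\gamma$ and a multiple of
\[
\epsilon_m(x)=\bar e_m(x)+\sum_{k>m}2^{-(k-m)\sigma}\fint_{B(x,3M2^{-m})}e_k^*.
\]
The corresponding sequence $\tilde\epsilon$ satisfies $\|\tilde\epsilon\|_{p,q}\lesssim\|e\|_{p,q}$, and in particular it is finite almost everywhere.

Let $v(x)=\theta\,P_x(W(x)+Y)\in V$. By \eqref{e:G} and Step 4, $|v(x)|_{(0)}\lesssim\bar e_0(x)$, and $\Pi_xv(x)-\theta\{P_x\}$ is a polynomial of degree less than $\gamma$ whose coefficients at $x$ are $O(\bar e_0(x))$. We define $f(x)\in v(x)+\bar\cT_{<\gamma}$ by
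\[
\Pi_xf(x)=\theta\{P_x\}+T^\gamma_xu^x.
\]
The coefficients of $f$ are sums of series of measurable functions. Lemma~\ref{l:micro} gives
\begin{equation}\label{e:rem}
|f(x)|_{(0)}\lesssim\tilde\epsilon_0(x),\qquad\|\xi-\Pi_xf(x)\|_{x,m}\lesssim2^{-m\gamma}\tilde\epsilon_m(x).
\end{equation}

It remains to check \eqref{e:member}. For $\|x-y\|\le2^{-m}$, write $f(y)-\Gamma_{y,x}f(x)=\tau+\pi$ with $\tau\in V$ and $\pi\in\bar\cT$. Then $\tau=\theta\,(P_y-P_x)(W(y)+Y)$. Applying \eqref{e:taylor} with base points $x$ and $y$ and subtracting, we find
\[
|\tau|_{(m)}\lesssim2^{-m\gamma}\big(\tilde\epsilon_m(x)+\tilde\epsilon_m(y)\big).
\]
The same bound holds for $\pi$, by \eqref{e:poly}, \eqref{e:rem} and the identity
\[
\Pi_y\pi=\big(\xi-\Pi_xf(x)\big)-\big(\xi-\Pi_yf(y)\big)-\Pi_y\tau.
\]
Hence $\tn f\lesssim\|e\|_{p,q}$. By \eqref{e:rem} and uniqueness, $\cR f=\xi$. Finally, $f$ takes values in the sector attached to $\theta$.
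\end{proof}

\section{The range for a fixed model}\label{s:fixed}

For a given model, the regularity of reconstructions is governed by the adapted sequences
\[
w^\zeta_Q=\sup\big\{[\Pi_{x_Q}\tau]_Q:\tau\in\cT_\zeta,\ |\tau|\le1\big\},\qquad\zeta\in\cA_\gamma.
\]
They always satisfy $w_Q^\zeta\lesssim\ell_Q^\zeta$. Lower bounds on the range require a supply of modelled distributions, which a general structure need not have. For instance, if $\cT=\bar\cT\oplus\R\Xi$ with $\Xi$ of homogeneity $\alpha<0$ and $\gamma-\alpha>\max_i\s_i$, the coefficient of $\Xi$ must be constant. The following assumption excludes this rigidity.

\begin{assumption}\label{a:mult}
The space $\cT$ has a basis $\{X^k\tau_i\}$, where $k\in\N^d$, one of the $\tau_i$ is $\one$, and $X^k\tau_i$ has homogeneity $\alpha_i+|k|_\s$. Only finitely many $\tau_i$ have $\alpha_i<\gamma$. They are ordered so that $\alpha_1\le\dots\le\alpha_I$, and satisfy $\gamma-\alpha_i\notin\N$. The model satisfies
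\[
\Gamma_{x,y}X^k\tau=(X+x-y)^k\Gamma_{x,y}\tau,\qquad\Pi_xX^k\tau=(\cdot-x)^k\Pi_x\tau.
\]
\end{assumption}

These algebraic properties hold for the structures of \cite{BHZ} and their admissible models. The condition $\gamma-\alpha_i\notin\N$ follows from $\gamma\notin\cA$ when some entry of $\s$ equals $1$.

Fix an integer $L>\gamma+1-\min\cA$ and write $\cJ_xh=\sum_{|k|_\s<L}\partial^kh(x)X^k/k!$. Series indexed by boxes are summed generation by generation.

\begin{theorem}\label{t:iso}
Under Assumption~\ref{a:mult}, set
\[
\cL_ig(x)=\sum_R\cQ_{<\gamma}\big(\cJ_x(\cP_Rg)\,\Gamma_{x,x_R}\tau_i\big).
\]
Then $(g_i)\mapsto f=\sum_{i\le I}\cL_ig_i$ is an isomorphism from $\prod_{i\le I}\cB^{\gamma-\alpha_i}_{p,q}$ onto $\cD^\gamma_{p,q}$, and
\begin{equation}\label{e:series}
\cR f=\sum_{i\le I}\sum_R(\cP_Rg_i)\,\Pi_{x_R}\tau_i.
\end{equation}
In particular, the range of $\cR$ is exactly the set of these series.
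\end{theorem}

\begin{theorem}\label{t:crit}
Under Assumption~\ref{a:mult}, $\cR$ is bounded from $\cD^\gamma_{p,q}$ to $\cB^s_{\bar p,\bar q}$ if and only if $\cB^\gamma_{p,q}$ embeds in $\cB^s_{\bar p,\bar q}$ and, for every $\zeta\in\cA_\gamma$,
\begin{equation}\label{e:hardy}
\big\|\big(2^{ns}w^\zeta_n\,H_n^{\gamma-\zeta}e\big)_n\big\|_{\bar p,\bar q}\lesssim\|e\|_{p,q},\qquad e\in\cE_{p,q}.
\end{equation}
These conditions are sufficient for every model, even without Assumption~\ref{a:mult}.
\end{theorem}

\begin{remark}
Condition \eqref{e:hardy} is a scalar Hardy inequality on the tree of boxes. Suppose that the four exponents equal $p\in(1,\infty)$, and put $\mu(R)=\sum_{Q\subset R}|Q|(\ell_Q^{-s}w_Q^\zeta)^p$. By the tree theorem of Arcozzi, Rochberg and Sawyer \cite[Thm~3]{ARS}, \eqref{e:hardy} is then equivalent to
\[
\sum_{R\subset S}\big(\ell_R^{\gamma-\zeta-|\s|/p}\mu(R)\big)^{p/(p-1)}\lesssim\mu(S)<\infty\qquad\text{for all boxes }S.
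\]
We do not pursue such testing conditions for other exponents.
\end{remark}

\subsection{Consequences for a single noise}

Let $\alpha<0$ and $\gamma-\alpha\notin\N$. Consider the structure spanned by the $X^k$ and $X^k\Xi$, where $\Xi$ has homogeneity $\alpha$. Each $\theta\in\cC^\alpha$ defines a model satisfying Assumption~\ref{a:mult}, through $\Pi_x\Xi=\theta$ and $\Gamma_{x,y}\Xi=\Xi$. Here $w^\alpha=[\theta]$. The series \eqref{e:series} becomes $g\theta+h$, where $g\theta=\sum_R(\cP_Rg)\theta$ is the Young product. This small structure already fills the whole target space.

\begin{proposition}\label{p:factor}
For these exponents,
\[
\cB^{\alpha,\gamma}_{p,q}=\big\{g\theta+h:\ g\in\cB^{\gamma-\alpha}_{p,q},\ \theta\in\cC^\alpha,\ h\in\cB^\gamma_{p,q}\big\}.
\]
\end{proposition}

The proof is given at the end of the section.

\begin{remark}
If $[\theta]_Q=\ell_Q^\alpha$ for all $Q$, then \eqref{e:hardy} with $\zeta=\alpha$ reduces to \eqref{e:seq}. So this one model violates every inclusion not listed in Corollary~\ref{c:list}.
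\end{remark}

\begin{remark}
The loss in \eqref{e:HL} is explained in \cite[Rem.~3.2]{HL} by the fact that $\theta$ need not lie locally in $\cB^\alpha_{p,q}$. If $q<\infty$ and $\gamma-\alpha<|\s|/p$, the loss can persist even when $\theta\in\cB^\alpha_{p,q}$.

To see this, fix $\gamma-\alpha<\beta<|\s|/p$ and nested boxes $R_j\in\Delta_j$. Choose disjoint sets $N_j$, each consisting of $\lceil2^{jq\beta}\rceil$ integers larger than $j$. Let $[\theta]_n=2^{-n\alpha}\one_{R_j}$ for $n\in N_j$, and $[\theta]_n=0$ for all other $n$. Then $\theta\in\cC^\alpha\cap\cB^\alpha_{p,q}$, because $\sum_j|N_j|2^{-jq|\s|/p}<\infty$. Now test \eqref{e:hardy}, with $(s,\bar p,\bar q)=(\alpha,p,q)$, on the sequence whose only non-zero term is $e_j=\one_{R_j}$. The ratio of the two sides is at least $2^{j(\beta-\gamma+\alpha)}$, which is unbounded.
\end{remark}

\subsection{Proofs}

All three results rest on the following construction of modelled distributions.

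\begin{lemma}\label{l:atoms}
Let Assumption~\ref{a:mult} hold. Let $\zeta\in\cA_\gamma$, $\tau\in\cT_\zeta$ with $|\tau|\lesssim1$, and $e\in\cE_{p,q}$. For each box $R$, let $h^R$ be supported in $B(x_R,C\ell_R)$ and satisfy $|\partial^kh^R|\lesssim\ell_R^{\gamma-\zeta-|k|_\s}e_R$ up to a sufficiently high fixed order. Put
\[
F_m(x)=\sum_{R\in\Delta_m}\cQ_{<\gamma}\big(\cJ_xh^R\,\Gamma_{x,x_R}\tau\big),\qquad f=\sum_mF_m.
\]
Then $\tn f\lesssim\|e\|_{p,q}$ and $\cR f=\sum_Rh^R\,\Pi_{x_R}\tau$. Moreover, there is $\epsilon\in\cE_{p,q}$ with $\|\epsilon\|_{p,q}\lesssim\|e\|_{p,q}$ and
\begin{equation}\label{e:trunc}
\Big\|\cR f-\sum_{m\le n}\Pi_xF_m(x)\Big\|_{x,n}\le2^{-n\gamma}\epsilon_n(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix $R\in\Delta_m$ and put $A(x)=\cJ_xh^R\,\Gamma_{x,x_R}\tau$. Its component of homogeneity $\beta$ is $O(\ell_R^{\gamma-\beta}e_R)$. This includes the components above $\gamma$, to which the bounds on the model extend by Assumption~\ref{a:mult}. In particular,
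\begin{equation}\label{e:F1}
|F_m(x)|_{(n)}\lesssim2^{-n\gamma}2^{-\kappa(m-n)}e_m^*(x),\qquad n\le m.
\end{equation}

Now let $n\ge m$, $t=2^{m-n}$ and $\|x-y\|\le2^{-n}$. With $A_>=A-\cQ_{<\gamma}A$, we have
\[
\cQ_{<\gamma}A(y)-\Gamma_{y,x}\cQ_{<\gamma}A(x)
=\cQ_{<\gamma}\big((\cJ_yh^R-\Gamma_{y,x}\cJ_xh^R)\,\Gamma_{y,x_R}\tau\big)+\cQ_{<\gamma}\Gamma_{y,x}A_>(x).
\]
By Taylor's formula, the coefficient of $X^k$ in $\cJ_yh^R-\Gamma_{y,x}\cJ_xh^R$ is $O(\ell_R^{\gamma-\zeta-|k|_\s}t^{L-|k|_\s}e_R)$. In the norm $|\cdot|_{(n)}$, the first term is thus $O(2^{-n\gamma}t^{L+\min\cA-\gamma}e_R)$. The second is bounded by a finite sum of terms $O(2^{-n\gamma}t^{\beta-\gamma}e_R)$ with $\beta>\gamma$. Both vanish unless $\|x-x_R\|\lesssim\ell_R$, so
\begin{equation}\label{e:F2}
|F_m(y)-\Gamma_{y,x}F_m(x)|_{(n)}\lesssim2^{-n\gamma}2^{-\kappa(n-m)}e_m^*(x),\qquad n\ge m.
\end{equation}

Summing \eqref{e:F1} and \eqref{e:F2} over $m$ gives the $L^p$ bound on $f$ and \eqref{e:member}. Hence $\tn f\lesssim\|e\|_{p,q}$. Averaging the same estimates over a box shows that the local averages of $f$ satisfy
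\[
\Big|f_n-\sum_{m\le n}F_m\Big|_{(n)}\lesssim2^{-n\gamma}\sum_m2^{-\kappa|n-m|}\mathbf E_ne_m^*.
\]
Together with Lemma~\ref{l:aver}, this proves \eqref{e:trunc}.

To identify $\cR f$, write
\[
h^R\Pi_{x_R}\tau-\Pi_x\cQ_{<\gamma}A(x)=(h^R-\Pi_x\cJ_xh^R)\,\Pi_x\Gamma_{x,x_R}\tau+\Pi_xA_>(x).
\]
For $n\ge m$, the same computation bounds the seminorm $\|\cdot\|_{x,n}$ of this expression by a multiple of $2^{-n\gamma}t^\kappa e_R$. The seminorm vanishes unless $\|x-x_R\|\lesssim\ell_R$. By uniqueness, $\cR F_m=\sum_{R\in\Delta_m}h^R\Pi_{x_R}\tau$.

Finally, take $\gamma'$ slightly below $\gamma$. The norm bound applies with $\gamma'$ and the sequence $2^{-m(\gamma-\gamma')}e_m$, so $\sum_mF_m$ converges in $\cD^{\gamma'}_{p,q}$. The reconstruction operators of orders $\gamma$ and $\gamma'$ agree by uniqueness. Therefore $\cR f=\sum_m\cR F_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
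Lemma~\ref{l:atoms}, with $h^R=\cP_Rg_i$, shows that $\cL_i$ is bounded and gives \eqref{e:series}.

Let $\cT^i$ be the span of the $X^k\tau_j$ with $j\le i$. It is invariant under the $\Gamma_{x,y}$, and $\Gamma_{x,y}\tau_i-\tau_i\in\cT^{i-1}$. Thus $\cL_ig$ takes values in $\cT^i$ and equals $\sum_{|k|_\s<\gamma-\alpha_i}\partial^kg\,X^k\tau_i/k!$ modulo $\cT^{i-1}$.

Suppose that $f\in\cD^\gamma_{p,q}$ takes values in $\cT^i$. Its coefficients on the $X^k\tau_i$ form an element of $\cD^{\gamma-\alpha_i}_{p,q}$ for the polynomial structure. By Theorem~\ref{t:HL}, there is exactly one $g_i\in\cB^{\gamma-\alpha_i}_{p,q}$ such that $f-\cL_ig_i$ takes values in $\cT^{i-1}$, and its norm is $O(\tn f)$. Descending induction from $i=I$ produces the bounded inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
For an adapted sequence $a$, write $\|a\|_\star=\|(2^{ns}a_n)_n\|_{\bar p,\bar q}$. The embedding of $\cB^\gamma_{p,q}$ in $\cB^s_{\bar p,\bar q}$ means that
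\begin{equation}\label{e:embed}
\|(2^{-n\gamma}e_n)_n\|_\star\lesssim\|e\|_{p,q}.
\end{equation}
For any model, Lemma~\ref{l:aver} at the points $x_Q$ gives $[\cR f]_n\lesssim2^{-n\gamma}e_n+\sum_\zeta w_n^\zeta H_n^{\gamma-\zeta}e$. This proves sufficiency.

Assume now that $\cR$ is bounded. Restricting it to the polynomial structure gives \eqref{e:embed}. This also controls the term $n=0$ of \eqref{e:hardy}, so we only consider boxes $Q\notin\Delta_0$. By monotone convergence, we may assume that only finitely many $e_R$ are non-zero.

Let $\Phi$ be the finite set of functions $y^k\psi(y)$ with $\psi\in\Psi$ and $|k|_\s<L$. They annihilate polynomials of degree at most $r$, so the definition of the Besov norm gives $\|(c^\phi_Q(\xi))_Q\|_\star\lesssim\|\xi\|_{\cB^s_{\bar p,\bar q}}$ for $\phi\in\Phi$. Set
\[
a^\phi_Q(\tau)=c^\phi_Q(\Pi_{x_Q}\tau),\qquad
\bar w^\zeta_Q=\sup\big\{|a^\phi_Q(\tau)|:\phi\in\Phi,\ \tau\in\cT_\zeta,\ |\tau|\le1\big\}.
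\]
Fix $\tau$ in a basis of $\cT_\zeta$ and signs $\varepsilon_R=\pm1$. Apply Lemma~\ref{l:atoms} with $h^R=\varepsilon_R\ell_R^{\gamma-\zeta}e_R\chi_R$. By \eqref{e:trunc} and \eqref{e:embed},
\begin{equation}\label{e:signs}
\Big\|\Big(\sum_{R:\,\ell_R\ge\ell_Q}\varepsilon_R\ell_R^{\gamma-\zeta}e_R\,a^\phi_Q(A_{R,Q})\Big)_Q\Big\|_\star\lesssim\|e\|_{p,q},
\end{equation}
where $A_{R,Q}=\cQ_{<\gamma}(\cJ_{x_Q}\chi_R\,\Gamma_{x_Q,x_R}\tau)$. We have to rule out cancellations in this sum.

\step{Step 1: a single ancestor.} Fix $j\ge0$. Let $Q^j$ be the ancestor of $Q$ lying $j$ generations above it, and discard the boxes that have none. Multiply the entry $Q$ of \eqref{e:signs} by $\varepsilon_{Q^j}$, which does not change the norm, and average over independent uniform signs. Only $R=Q^j$ survives.

For this $R$ we have $\chi_R=1$ near $x_Q$. Hence $A_{R,Q}=\Gamma_{x_Q,x_R}\tau$ and
\[
|a^\phi_Q(\tau)|\lesssim|a^\phi_Q(A_{R,Q})|+\sum_{\beta<\zeta}\ell_R^{\zeta-\beta}\bar w^\beta_Q.
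\]
Since $\cT_\zeta$ has finite dimension, induction on $\zeta$ gives
\begin{equation}\label{e:single}
\big\|\big(\bar w^\zeta_Q\,\ell_{Q^j}^{\gamma-\zeta}e_{Q^j}\big)_Q\big\|_\star\lesssim\|e\|_{p,q},\qquad\text{uniformly in }j.
\end{equation}

\step{Step 2: all ancestors.} Take all signs positive and $\phi=\psi\in\Psi$. Assumption~\ref{a:mult} gives $a_Q^\psi(X^k\tau')=\ell_Q^{|k|_\s}a_Q^{y^k\psi}(\tau')$. Separating the term $k=0$ of the jet, we obtain
\[
\big|a^\psi_Q(A_{R,Q})-\chi_R(x_Q)a^\psi_Q(\tau)\big|\lesssim\sum_{\beta<\zeta}\ell_R^{\zeta-\beta}w^\beta_Q+\frac{\ell_Q}{\ell_R}\sum_{\beta\le\zeta}\ell_R^{\zeta-\beta}\bar w^\beta_Q.
\]
The left-hand side vanishes unless $\|x_Q-x_R\|\lesssim\ell_R$. For $Q\in\Delta_n$, these errors therefore contribute to the entry $Q$ of \eqref{e:signs} at most a multiple of
\[
\sum_{\beta<\zeta}w^\beta_QH_n^{\gamma-\beta}e^*(x_Q)+\sum_{j\le n}2^{-j}\sum_{\beta\le\zeta}\bar w_Q^\beta\,\ell_{Q^j}^{\gamma-\beta}e^*_{Q^j}.
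\]
Suppose that \eqref{e:hardy} is known for all $\beta<\zeta$. Then the first sum has norm $O(\|e\|_{p,q})$, and so does the second by \eqref{e:single}. Since $\chi_R\ge\one_R$, the main term has absolute value at least $|a^\psi_Q(\tau)|H_n^{\gamma-\zeta}e(x_Q)$. Summing over $\psi$ and over the basis of $\cT_\zeta$ gives \eqref{e:hardy} for $\zeta$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:factor}]
Theorems~\ref{t:iso} and~\ref{t:main} show that every $g\theta+h$ lies in $\cB^{\alpha,\gamma}_{p,q}$. Conversely, let $\xi$ satisfy \eqref{e:wave} and put $\sigma=\gamma-\alpha$. For small $\delta>0$, let $\phi(y)=\exp(-\delta\sqrt{1+|y|^2})$ and
\[
G_m=2^{-m\sigma}\sum_{R\in\Delta_m}e_R\phi_R,\qquad B_n=\sum_{m\le n}G_m.
\]
Then $B_n\gtrsim H_n^\sigma e$, and $|\partial^kB_n|\lesssim\delta2^{n|k|_\s}B_n$ for $k\ne0$. Define an operator $S$ on $\cC^\alpha$ by its wavelet coefficients,
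\[
c^\psi_Q(S\theta)=\sum_{0<|k|_\s<\sigma}\frac{\ell_Q^{|k|_\s}\partial^kB_n(x_Q)}{k!\,B_n(x_Q)}\,c_Q^{y^k\psi}(\theta),\qquad Q\in\Delta_n,
\]
again with $0/0=0$. Its norm is $O(\delta)$. For $\delta$ small enough we can therefore find $\theta\in\cC^\alpha$ with
\[
\theta+S\theta=\sum_n\sum_{Q\in\Delta_n}\frac{\cP_Q\xi}{B_n(x_Q)}.
\]

Split $G_m=\sum_{R\in\Delta_m}h^R$ by a smooth partition of unity at scale $2^{-m}$. The hypotheses of Lemma~\ref{l:atoms} hold for $\tau=\Xi$ and the model defined by $\theta$, with each $e_m$ replaced by its discrete convolution with a fixed summable kernel. By the choice of $\theta$, the distributions $\xi$ and $\sum_{m\le n}\Pi_{x_Q}F_m(x_Q)$ have the same wavelet coefficients at $Q\in\Delta_n$. Hence \eqref{e:trunc} shows that $\xi-\cR f\in\cB^\gamma_{p,q}$. Theorem~\ref{t:iso} now gives the required form of $\xi$.
\end{proof}

\section{The critical embedding theorem}\label{s:emb}

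Let $\bar p>p$ and $\bar\gamma=\gamma-|\s|(1/p-1/\bar p)$. In \cite[Thm~4.1, Rem.~4.2]{HL}, the space $\cD^\gamma_{p,q}$ is embedded in $\cD^{\gamma'}_{\bar p,q}$ for $\gamma'<\bar\gamma$ outside $\cA$. The value $\gamma'=\bar\gamma$ is reached there only when $[\bar\gamma,\gamma)$ contains no homogeneity. Lemma~\ref{l:aver} shows that this restriction is unnecessary.

\begin{theorem}
If $\bar\gamma\notin\cA$, then for every model $\cQ_{<\bar\gamma}$ is bounded from $\cD^\gamma_{p,q}$ to $\cD^{\bar\gamma}_{\bar p,q}$.
\end{theorem}

When $\bar\gamma>0$, the polynomial structure shows that $\bar\gamma$ cannot be increased and $q$ cannot be decreased in the target.

\begin{proof}
Take $e$ from Lemma~\ref{l:aver}. Set $\bar e_m=2^{-m(\gamma-\bar\gamma)}e_m$ and $\epsilon_n=\sum_m2^{-\kappa|n-m|}\bar e_m$, where $\kappa=\operatorname{dist}(\bar\gamma,\cA)$. By \eqref{e:bern}, $\|\epsilon\|_{\bar p,q}\lesssim\tn f$. By \eqref{e:aver},
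\[
|f_m-f_{m-1}|_\zeta\le2^{-m(\bar\gamma-\zeta)}\bar e_m.
\]
We sum this over $m>n$ when $\zeta<\bar\gamma$, and over $m\le n$ when $\zeta>\bar\gamma$. For $g=\cQ_{<\bar\gamma}f$, the result is
\[
|g-f_n|_{(n)}\lesssim2^{-n\bar\gamma}\epsilon_n\qquad\text{almost everywhere}.
\]
The case $n=0$, together with $|f_0|_{(0)}\le\bar e_0$, bounds $g$ in $L^{\bar p}$. For $\|x-y\|\le2^{-n}$, the second estimate in \eqref{e:aver} and \eqref{e:model} give
\[
|g(y)-\Gamma_{y,x}g(x)|_{(n)}\lesssim2^{-n\bar\gamma}\big(\epsilon_n(x)+\epsilon_n(y)\big).
\]
This is \eqref{e:member} for $\cD^{\bar\gamma}_{\bar p,q}$.
\end{proof}

\end{document}
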